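\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\hhat}{\hat h}
\newcommand{\lhat}{\hat\lambda}

\begin{document}

\title[Lehmer's Conjecture Under a Congruence Condition]
{Short Proofs of Silverman's Theorems on Lehmer's Conjecture
Under a Congruence Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman proved Lehmer's conjecture for monic polynomials $f$ whose
reduction modulo $m$ has a factor $1+X+\cdots+X^{n-1}$ with
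$n\ge\max\{\e\deg f,2\}$. We deduce his theorem from the triangle
inequality applied to a single resultant. A second resultant, bounded
by Hadamard's inequality, gives his explicit estimates with better
constants. His elliptic analogue follows from the product formula
applied to one determinant. No Fourier analysis is used.
\end{abstract}

\maketitle

\section*{Introduction}

Write $h$ for the absolute logarithmic height on $\bar\QQ$. The Mahler
measure of a monic polynomial $f\in\ZZ[X]$ satisfies
\[
  M(f)=\prod_{f(\alpha)=0}\max\{1,|\alpha|\},
  \qquad
  \log M(f)=\sum_{f(\alpha)=0}h(\alpha),
\]
where roots are counted with multiplicity. Lehmer's
problem~\cite{Leh} is to show that the nonzero values of $\log M(f)$
are bounded away from $0$. For general $f$ of degree $D$,
Dobrowolski~\cite{Dob} obtained a lower bound of order
$(\log\log D/\log D)^3$. A congruence on the coefficients can remove
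the decay in $D$.

\begin{theorem}
\textup{(Borwein, Dobrowolski, Mossinghoff \cite{BDM})}
For each $m\ge2$ there is an explicit $c_m>0$ such that
$\log M(f)\ge c_mD/(D+1)$ whenever $f$ is monic of degree $D$, has no
cyclotomic factor, and has all its coefficients congruent to $1$
modulo $m$.
\end{theorem}

Refinements appear in~\cite{DM,Sam}. Silverman~\cite{Sil} showed that
it is enough to prescribe a factor of $f$ modulo $m$ whose degree is a
fixed proportion of $D$; see~\cite{JT} for a recent application. Our
main purpose is to give a short proof of his theorem. Put
\[
  \Phi_{n-1}(X)=1+X+\cdots+X^{n-1}.
\]

\begin{theorem}
\label{thm:main}
Let $\e>0$, and let $f\in\ZZ[X]$ be monic of degree $D$ with no
cyclotomic factor. Assume that
\begin{equation}
  \label{eqn:cong}
  \Phi_{n-1}(X)\mid f(X)\quad\text{in $(\ZZ/m\ZZ)[X]$},
\end{equation}
where $m\ge2$ and $n\ge\max\{\e D,2\}$.
\begin{itemize}
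\item[\textup{(a)}]
We have $\log M(f)\ge C_\e\log m$, where $C_\e>0$ depends only on $\e$.
\item[\textup{(b)}]
If $\e\le1$, then
\[
  \log M(f)\ge\frac{\log m}{18\,\e^{-1}\log(24\e^{-1})}.
\]
\end{itemize}
\end{theorem}

Part~(a) is \cite[Theorem~2]{Sil}, and is proved in
Section~\ref{sec:div}. Part~(b) is \cite[Corollary~13]{Sil} with $18$
in place of $185$. It is proved in Section~\ref{sec:explicit},
together with the general inequality \cite[Theorem~10]{Sil} from which
Silverman derives both parts.

For an elliptic curve $E$ over a number field $K$, the corresponding
problem is to bound $D_Q\hhat(Q)$ from below, where $Q\in E(\bar K)$
is nontorsion, $D_Q=[K(Q):K]$, and $\hhat$ is the canonical height.
Silverman replaces~\eqref{eqn:cong} by a lower bound for a quantity
$\Delta(\Pcal_Q,\gm,n)$ attached to the set $\Pcal_Q$ of
$K$-conjugates of $Q$. Its definition is recalled in
Section~\ref{sec:ell}. There and in Section~\ref{sec:det} we reprove
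his elliptic inequality \cite[Theorem~20]{Sil} and its consequence
\cite[Theorem~3 and Corollary~21]{Sil}, which is as follows.

\begin{theorem}
\label{thm:ell}
Given $E/K$ and $\delta,\e>0$, there is a $C>0$ such that
$D_Q\hhat(Q)\ge C\log m$ whenever $Q\in E(\bar K)$ is nontorsion,
$\gm$ is an integral ideal of $K$ of norm $m\ge2$ at whose primes $E$
has potential good reduction, and $\Delta(\Pcal_Q,\gm,n)\ge\delta$ for
some integer $n\ge\sqrt{\e D_Q}$.
\end{theorem}

\begin{remark}
We indicate what is simplified and what is borrowed. The resultant of
$f$ and $X^n-1$ gives $m^{n-1}\le2^DM(f)^n$, which says nothing when
$m$ is small. Silverman reduces the loss $2^D$ by averaging over
powers of the roots against the Fej\'er kernel, and he bounds the
average by smoothing $\log|1-z|$ and expanding it in a Fourier series.
For Theorem~\ref{thm:main}(a) we keep the loss $2^D$ and increase the
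gain instead: each time the exponent $n$ is multiplied by $m$, the
resultant acquires another factor $m^{n-1}$. No averaging and no
analytic estimate remain. Resultants with auxiliary polynomials in
$X^n$ are the method of~\cite{BDM,DM,Sam}, and for even $m$ the extra
divisibility coming from the factors $X^{2^jn}+1$ appears there; see
\cite[Lemma~4.2]{Sam}. Strengthening a congruence by taking $p$-th
powers is also the acceleration device of Amoroso, David and
Zannier~\cite{ADZ}.

For Theorem~\ref{thm:main}(b) we use the fact that Silverman's Fej\'er
sum is, up to a factor, the logarithm of the modulus of a Vandermonde
determinant. Hadamard's inequality then replaces
\cite[Section~6]{Sil}. This tool is classical. Mahler~\cite{Mah}
bounded Vandermonde determinants in this way, the product in question
occurs in work of Atkinson~\cite{Atk} and Dobrowolski~\cite{Dob}, and
estimates like Proposition~\ref{prop:norm} belong to the theory of
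algebraic numbers close to $1$~\cite{Amo,Dub,MW}. We claim no novelty
for that proposition.

The elliptic proof in~\cite{Sil} relies on Elkies' theorem on Green's
functions at the archimedean places and on an estimate of Hindry and
Silverman at the places of bad reduction. We need neither, nor any
local height at those places. Our determinant is built from the basis
that Baker~\cite{Bak} introduced to prove a dynamical version of
Elkies' theorem. Baker works at one place and must evaluate a
change-of-basis determinant as a power of a resultant. We work at all
places at once, and need to know only that it is a nonzero algebraic
integer.
\end{remark}

\section{A Consequence of Property \eqref{eqn:cong}}
\label{sec:div}

We begin with the integers that are to be estimated.

\begin{definition}
Fix a monic $f\in\ZZ[X]$ and an integer $n\ge1$. For $g\in\ZZ[Y]$, put
\[
  R(g)=\prod_{f(\alpha)=0}g(\alpha^n).
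\]
This is the determinant of multiplication by $g(X^n)$ on the free
$\ZZ$-module $\ZZ[X]/(f)$. It is an integer, and it is multiplicative
in $g$.
\end{definition}

\begin{lemma}
\label{lem:div}
If \eqref{eqn:cong} holds and $m\mid g(1)$, then $m^{n-1}\mid R(g)$.
\end{lemma}

\begin{proof}
We may assume that $R(g)\ne0$, so that $|R(g)|$ is the index of the
ideal $(f(X),g(X^n))$ in $\ZZ[X]$. Since $X^n\equiv1$ modulo
$\Phi_{n-1}$, this ideal is contained in $(m,\Phi_{n-1})$, whose index
is $m^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
Let $B=16^{1/\e}$, and choose $q=m^k$ with $k\ge0$ and $q\le B<mq$. In
the factorization
\[
  Y^q-1=(Y-1)\prod_{i=0}^{k-1}\Phi_{m-1}\bigl(Y^{m^i}\bigr),
\]
each of the $k+1$ factors takes the value $0$ or $m$ at $Y=1$. By
Lemma~\ref{lem:div}, $(mq)^{n-1}$ divides $R(Y^q-1)$, which is nonzero
because $f$ has no cyclotomic factor. Hence
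\[
  (mq)^{n/2}\le(mq)^{n-1}
  \le\prod_{f(\alpha)=0}|\alpha^{nq}-1|\le 2^DM(f)^{nq}.
\]
But $2^D\le2^{n/\e}=B^{n/4}\le(mq)^{n/4}$. Therefore
$M(f)^{4q}\ge mq\ge m$, and we may take $C_\e=1/(4B)$.
\end{proof}

\section{Explicit Height Bounds for Polynomials}
\label{sec:explicit}

The constant just found is exponentially small in $1/\e$. To do better
we replace $Y^q-1$ by a polynomial with many more factors for its
degree.

\begin{proposition}
\label{prop:norm}
Let $f\in\ZZ[X]$ be monic of degree $D$ with no cyclotomic factor. For
all integers $n,J\ge1$,
\[
  \log|R(Y-1)|\le\frac{J+2}{3}\,n\log M(f)+D\,\frac{\log(J+1)}{J}.
\]
\end{proposition}

\begin{proof}
The polynomial
\[
  V(Y)=\prod_{0\le i<j\le J}(Y^{j-i}-1)
\]
has $k=J(J+1)/2$ factors and degree $k(J+2)/3$. For $|z|=1$,
Vandermonde's formula and Hadamard's inequality give
\[
  |V(z)|=\bigl|\det(z^{ij})_{0\le i,j\le J}\bigr|
  \le(J+1)^{(J+1)/2}=(J+1)^{k/J}.
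\]
By the maximum principle and the symmetry
$V(z)=\pm z^{\deg V}V(1/z)$, we have
$|V(z)|\le(J+1)^{k/J}\max\{1,|z|\}^{\deg V}$ on all of $\CC$. Since
$(Y-1)^k$ divides $V$ in $\ZZ[Y]$ and $R(V)\ne0$, it follows that
\[
  |R(Y-1)|^k\le|R(V)|\le(J+1)^{Dk/J}M(f)^{nk(J+2)/3}.
\]
Take logarithms and divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
Put $u=24/\e\ge24$ and $J=\lceil\frac12u\log u\rceil$. Since
$J+1\le u^2$ and $\log u>3$, we have
\[
  \frac{\log(J+1)}{J}\le\frac4u=\frac\e6
  \qquad\text{and}\qquad
  J+2\le13\,\e^{-1}\log u.
\]
Lemma~\ref{lem:div} gives $|R(Y-1)|\ge m^{n-1}\ge m^{n/2}$. As
$\e D\le n$, Proposition~\ref{prop:norm} now yields
\[
  \frac{J+2}{3}\log M(f)\ge\frac12\log m-\frac16\ge\frac14\log m.
\]
The result follows because $4\cdot13/3<18$.
\end{proof}

Proposition~\ref{prop:norm} also contains Silverman's inequality for
arbitrary sets of algebraic integers. Stating it requires his
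normalizations.

\begin{definition}
For a number field $L$, let $M_L$ be its set of places and $M_L^0$ the
set of finite places. Let $|\cdot|_v$ extend the usual real or
$p$-adic absolute value, and put
$\|\cdot\|_v=|\cdot|_v^{[L_v:\QQ_v]/[L:\QQ]}$. If $\Acal\subset L$ is a
finite set of algebraic integers, none a root of unity, and if $m\ge2$
and $n\ge1$, put
\[
  \Delta(\Acal,m,n)=\frac1{n\log m}
  \sum_{\alpha\in\Acal}\sum_{v\mid m}-\log\|\alpha^n-1\|_v.
\]
\end{definition}

\begin{corollary}
\label{cor:delta}
For all such $\Acal,m,n$ and all integers $J\ge1$,
\[
  \sum_{\alpha\in\Acal}h(\alpha)\ge\frac3{J+2}
  \left(\Delta(\Acal,m,n)\log m
  -\frac{|\Acal|}{n}\cdot\frac{\log(J+1)}{J}\right).
\]
\end{corollary}

\begin{proof}
Let $f$ be the minimal polynomial of $\alpha\in\Acal$ and $D$ its
degree. The numbers $-\log\|\alpha^n-1\|_v$ for $v\in M_L^0$ are
nonnegative and have sum $D^{-1}\log|R(Y-1)|$. So
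Proposition~\ref{prop:norm} gives
\[
  \sum_{v\mid m}-\log\|\alpha^n-1\|_v
  \le\frac{J+2}{3}\,nh(\alpha)+\frac{\log(J+1)}{J}.
\]
Now sum over $\Acal$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem~10]{Sil} is Corollary~\ref{cor:delta}
with $\log(J+1)$ replaced by the larger number $\log(J/2+1)+1$.
\end{remark}

\section{Height Bounds for Elliptic Curves}
\label{sec:ell}

Fix a finite extension $K_0/K$ over which $E$ is semistable and has a
global minimal Weierstrass equation \cite[VII~\S5, VIII~\S8]{AEC}, with
coordinates $x,y$. By semistability the equation stays minimal over
every finite extension $L/K_0$, and places of potential good reduction
are places of good reduction. We always take $L$ large enough to
contain the coordinates of the points under discussion. We use four
textbook facts, in which $P$ is a nontorsion point and $j\ge1$.

\begin{itemize}
\item[(E1)]
We have $\hhat(jP)=j^2\hhat(P)\ge0$ and $h(x(P))\le2\hhat(P)+c$ for a
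constant $c=c(E)\ge0$ \cite[VIII.9.3]{AEC}.
\item[(E2)]
We have $x(2P)=F(x(P))/G(x(P))$, where $F,G\in K_0[X]$ are coprime and
have integral coefficients, $F$ is monic of degree $4$, and
$\deg G=3$ \cite[III.2.3]{AEC}.
\item[(E3)]
If $v\in M_L^0$ and $\|x(P)\|_v>1$, then
$\|x(jP)\|_v\ge\|x(P)\|_v$. Indeed, on the kernel of reduction the
parameter $z=-x/y$ satisfies $\|x\|_v=\|z\|_v^{-2}$, and $z(jP)$ is a
power series in $z(P)$ with integral coefficients and no constant term
\cite[IV~\S\S1--2, VII.2.2]{AEC}.
\item[(E4)]
At a finite place of good reduction, the local canonical height is
$\lhat_v(P)=\frac12\log^+\|x(P)\|_v$ \cite[VI.4.1]{ATAEC}.
\end{itemize}

\begin{definition}
Let $\gm$ be an integral ideal of $K$ of norm $m\ge2$ at whose primes
$E$ has potential good reduction, let $n\ge1$, and let $\Pcal$ be a
finite set of nontorsion points. Following~\cite{Sil}, put
\[
  \Delta(\Pcal,\gm,n)=\frac1{n^2\log m}
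  \sum_{P\in\Pcal}\sum_{v\mid\gm}\lhat_v(nP).
\]
We measure the whole denominator of $x(P)$ by
\[
  \Lambda(P)=\frac12\sum_{v\in M_L^0}\log^+\|x(P)\|_v.
\]
\end{definition}

The only use of (E4) is the resulting inequality
\begin{equation}
  \label{eqn:DL}
  n^2\Delta(\Pcal,\gm,n)\log m\le\sum_{P\in\Pcal}\Lambda(nP).
\end{equation}

\begin{theorem}
\label{thm:elldelta}
There is a constant $C_E$, depending only on $E$, such that for all
$\Pcal,\gm,n$ as above and all integers $J\ge1$,
\[
  \sum_{P\in\Pcal}\hhat(P)\ge\frac{6}{(J+1)(J+2)}
  \left(\Delta(\Pcal,\gm,n)\log m
  -C_E\frac{|\Pcal|}{n^2}\cdot\frac{\log(J+1)}{J}\right).
\]
\end{theorem}

The theorem rests on the following counterpart of
Proposition~\ref{prop:norm}, which is proved in Section~\ref{sec:det}.

\begin{proposition}
\label{prop:den}
If $P$ is nontorsion and $N=4^r$ with $r\ge1$, then
\[
  \Lambda(P)\le\frac{(2N+1)(2N+2)}{6}\,\hhat(P)+\frac{(3c+1)r}{N-1}.
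\]
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:elldelta}}]
Put $C_E=8(3c+1)$. By \eqref{eqn:DL} and the identity
$\hhat(nP)=n^2\hhat(P)$, it is enough to show that every nontorsion
$P$ satisfies
\[
  \Lambda(P)\le\frac{(J+1)(J+2)}{6}\,\hhat(P)+C_E\frac{\log(J+1)}{J}.
\]
For $J\le7$ we have $\log(J+1)/J>1/4$, and the trivial bound
$\Lambda(P)\le\frac12h(x(P))\le\hhat(P)+c/2$ suffices. For $J\ge8$,
apply Proposition~\ref{prop:den} with $2N\le J<8N$, noting that
$r\le\frac34\log J$ and $N-1\ge\frac34N>\frac3{32}J$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ell}}]
Choose $J$, in terms of $E,\delta,\e$ alone, so that
$C_E\log(J+1)/J\le\frac12\e\delta\log2$. The set $\Pcal_Q$ consists of
$D_Q\le n^2/\e$ points, each of height $\hhat(Q)$. So
Theorem~\ref{thm:elldelta} gives
\[
  D_Q\hhat(Q)\ge\frac{3\delta}{(J+1)(J+2)}\log m.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:den}}
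\label{sec:det}

We write the Vandermonde determinant of $x(P),\dots,x(NP)$ in Baker's
basis~\cite{Bak} and apply the product formula.

Let $\varphi_k$ be the $k$-th iterate of $F/G$. Then
$\varphi_k=F_k/G_k$, where $F_0=X$, $G_0=1$, and
\[
  F_{k+1}=G_k^4\,F(F_k/G_k),\qquad G_{k+1}=G_k^4\,G(F_k/G_k).
\]
By (E2) and induction, $F_k$ and $G_k$ are polynomials with integral
coefficients and no common zero, $F_k$ is monic of degree $4^k$, and
$\deg G_k<4^k$. Hence the $N$ polynomials
\[
  H_a=\prod_{k=0}^{r-1}F_k^{a_k}G_k^{3-a_k},
  \qquad a=(a_0,\dots,a_{r-1})\in\{0,1,2,3\}^r,
\]
have integral coefficients and degree at most $N-1$, and
$H_{(3,\dots,3)}$ is monic of degree $N-1$.

The $H_a$ are linearly independent over $K_0$. Indeed, $F/G$ has
degree $4$, so $1,\varphi_k,\varphi_k^2,\varphi_k^3$ is a basis of
$K_0(\varphi_k)$ over $K_0(\varphi_{k+1})$. By the tower law, the
functions $\prod_k\varphi_k^{a_k}=H_a/\prod_kG_k^3$ form a basis of
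$K_0(X)$ over $K_0(\varphi_r)$. The determinant $\gamma$ of the
$N\times N$ matrix of coefficients of the $H_a$ is therefore a nonzero
algebraic integer.

The numbers $\xi_i=x(iP)$ for $1\le i\le N$ are distinct, since $P$ is
nontorsion. Thus
\begin{equation}
  \label{eqn:W}
  W=\det\bigl(H_a(\xi_i)\bigr)_{a,i}
  =\gamma\prod_{i<j}(\xi_j-\xi_i)\ne0.
\end{equation}
For $v\in M_L$ put
\[
  \mu_{i,v}=\max_a\|H_a(\xi_i)\|_v
  =\prod_{k=0}^{r-1}
  \max\bigl\{\|F_k(\xi_i)\|_v,\|G_k(\xi_i)\|_v\bigr\}^3.
\]
Since $\varphi_k(\xi_i)=x(2^kiP)$, the definition of the height and
(E1) give
\begin{equation}
  \label{eqn:mu}
  \sum_{v\in M_L}\log\mu_{i,v}
  =3\sum_{k=0}^{r-1}h\bigl(x(2^kiP)\bigr)
  \le2(N-1)i^2\hhat(P)+3cr.
\end{equation}

If $v$ is archimedean, Hadamard's inequality gives
\begin{equation}
  \label{eqn:arch}
  \|W\|_v\le\|N\|_v^{N/2}\prod_{i=1}^N\mu_{i,v}.
\end{equation}
If $v$ is finite and $\rho_v=\max\{1,\|\xi_1\|_v\}$, we claim that
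\begin{equation}
  \label{eqn:fin}
  \|W\|_v\le\rho_v^{-N(N-1)/2}\prod_{i=1}^N\mu_{i,v}.
\end{equation}
When $\rho_v=1$ this is the ultrametric inequality. When $\rho_v>1$,
(E3) shows that $\|\xi_i\|_v\ge\rho_v>1$ for every $i$. Then
\[
  \|\xi_j-\xi_i\|_v\le\rho_v^{-1}\|\xi_i\|_v\|\xi_j\|_v,
  \qquad
  \|\xi_i\|_v^{N-1}=\|H_{(3,\dots,3)}(\xi_i)\|_v\le\mu_{i,v},
\]
and \eqref{eqn:fin} follows from \eqref{eqn:W} and $\|\gamma\|_v\le1$.

Finally, multiply \eqref{eqn:arch} and \eqref{eqn:fin} over all
places. We have $\prod_v\|W\|_v=1$ and
$\sum_{v\in M_L^0}\log\rho_v=2\Lambda(P)$, so \eqref{eqn:mu} yields
\[
  N(N-1)\Lambda(P)\le
  2(N-1)\frac{N(N+1)(2N+1)}{6}\,\hhat(P)+3crN+\frac N2\log N.
\]
Since $\frac12\log N=r\log2\le r$, dividing by $N(N-1)$ proves
Proposition~\ref{prop:den}.\qed

\end{document}
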